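# Superdegenerate operators: hypoellipticity without brackets, and its failure at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct sums of squares of smooth real vector fields that settle three questions about infinitely degenerate operators. An operator can be hypoelliptic, with smooth transition densities and any prescribed estimate short of subellipticity, although its Malliavin matrix is singular with probability close to one. Local hypoellipticity can depend on the arithmetic nature of a parameter that changes the brackets and the Malliavin determinant only by bounded factors. Finally, hypoellipticity does not imply local regularity of the Dirichlet problem at a non-characteristic boundary.

**Opérateurs superdégénérés : hypoellipticité sans crochets et irrégularité au bord**

**Résumé.** Une somme de carrés peut être hypoelliptique alors que sa matrice de Malliavin est singulière avec une probabilité proche de 1. L'hypoellipticité locale peut dépendre de la nature arithmétique d'un paramètre. Elle n'entraîne pas la régularité locale du problème de Dirichlet sur un bord non caractéristique.

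### Version française abrégée

Les trois constructions reposent sur un même mécanisme. Les crochets qui engendrent la direction manquante sont concentrés dans de très petits trous. La diffusion évite ces trous mais tourne autour d'eux, et ces enroulements suffisent à régulariser sa loi (Théorème 1). Cet effet disparaît à certaines fréquences résonantes, d'où une condition diophantienne (Théorème 2). En ajoutant à ces fréquences un champ magnétique constant, on empêche les singularités de se propager à l'intérieur, mais non le long du bord (Théorème 3).

---

Let $X_1,\dots,X_n$ be smooth real vector fields on an open subset of $\mathbf R^d$, and put $L=\sum X_i^2$. The diffusion generated by $L$ solves
$$d\xi_s=\sqrt2\sum_i X_i(\xi_s)\circ dW_i(s).$$
If $J_s$ is the Jacobian of its flow, the Malliavin matrix of $\xi_s$ is
$$M_s=2\sum_i\int_0^s\big(J_sJ_r^{-1}X_i(\xi_r)\big)\big(J_sJ_r^{-1}X_i(\xi_r)\big)^{\mathsf T}dr .$$

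**Definition.** Let $\lambda^{(k)}$ be the least eigenvalue of $\sum YY^{\mathsf T}$, where $Y$ runs over the $X_i$ and their brackets up to order $k$. Let $K$ be the closed set where every $\lambda^{(k)}$ vanishes, that is, where Hörmander's condition fails. Put $T=\inf\{s:\xi_s\notin K\}$. We say that $K$ *retains* the diffusion from a given starting point if $T>0$ almost surely.

Bell and Mohammed [2] proved that $L$ is hypoelliptic if $K$ lies in a non-characteristic hypersurface $S$ and, locally, $\lambda^{(k)}\ge\exp(-\operatorname{dist}(\cdot,S)^p)$ for some $k$ and some $p\in(-1,0)$. Examples of Kusuoka and Stroock [15] show that this range of $p$ is sharp. In [3], Bell and Mohammed announced regularity for the Dirichlet problem under hypotheses of the same kind. Their method goes back to Malliavin [17]: the diffusion leaves $K$ quickly, so $M_s$ is rarely small.

This work leads to three questions.

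1. Must the diffusion of a hypoelliptic operator leave $K$ at once, or at least have an invertible Malliavin matrix?
2. Is some condition on the size of the $\lambda^{(k)}$, or of $\det M_s$, both necessary and sufficient for hypoellipticity?
3. Does hypoellipticity always extend to a non-characteristic boundary?

The answer to each is no. Below, $\|\cdot\|$ is the $L^2$ norm and $\Lambda=(1-\Delta)^{1/2}$.

**Theorem 1.** *Let $\varepsilon>0$, and let $w:[1,\infty)\to[1,\infty)$ be nondecreasing with $\log w(r)=o(\log r)$. There is a function $b\in C^\infty(\mathbf R^2)$, bounded with all its derivatives, such that the fields*
$$X_1=\partial_v,\qquad X_2=\partial_t+v\,\partial_x+b(t,x)\,\partial_y$$
*on $\mathbf R^4$ have the following properties.*

*(a) For test functions supported in any fixed compact set,*
$$\|w(\Lambda)u\|\le C\big(\|X_1u\|+\|X_2u\|+\|u\|\big).$$

*(b) $L=X_1^2+X_2^2$ is hypoelliptic. For every $s>0$ the transition probability of $\xi$ has a density that is smooth in both variables.*

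*(c) Almost surely $\det M_s=0$ for all $s\le T$. For the diffusion started at the origin, $P(T\ge1)\ge1-\varepsilon$. Moreover, $K$ retains the diffusion from every starting point outside a set that has measure at most $\varepsilon$ in each coordinate unit cube.*

The restriction on $w$ is sharp, since (a) with a positive power of $\Lambda$ forces Hörmander's condition [9].

**Theorem 2.** *There is a function $b\in C^\infty(\mathbf R^2)$ such that the operators*
$$L_\alpha=\partial_v^2+\big(\partial_t+v\partial_x+b(t,x)\partial_y\big)^2+\partial_{v'}^2+\big(\partial_{t'}+v'\partial_{x'}+\alpha\, b(t',x')\partial_y\big)^2,\qquad\alpha>0,$$
*on $\mathbf R^7$ have the following properties.*

*(a) The functions $\lambda^{(k)}$ of $L_\alpha$ and $L_1$ are comparable on compact sets, uniformly in $k$. Their Malliavin determinants are comparable path by path, with constants depending only on $\alpha$.*

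*(b) $L_\alpha$ is not hypoelliptic if $\alpha$ is rational. It is hypoelliptic if $\alpha$ is irrational and not a Liouville number.*

**Theorem 3.** *Let $\Omega=(-1,1)^5$, and let $z_1$ be one of its coordinates. There is a sum of five squares $L$ on $\Omega\times\mathbf R$, with $\partial_{z_1}$ among its fields and with $K$ a non-characteristic hyperplane, such that:*

*(a) $L$ is hypoelliptic in $\Omega\times\mathbf R$.*

*(b) In $D=\{z_1>0\}$ there is a function $u$, with $u$ and all $X_iu$ square integrable on bounded sets, that satisfies*
$$Lu=0\ \text{ in }D,\qquad u=0\ \text{ on }\{z_1=0\},$$
*and is not smooth up to the boundary in any neighborhood of the origin.*

Invertibility of the Malliavin matrix is the standard sufficient condition for a density [4], [17]. Analytic sufficient conditions for hypoellipticity under infinite degeneracy are due to Morimoto [18], Christ [6], and Korobenko and Sawyer [13], among others. Christ remarks in [6] that a satisfactory characterization seems unlikely, and Theorem 2 exhibits an obstruction to one. Diophantine conditions are familiar in *global* hypoellipticity [10], whereas Theorem 2 concerns the local property. Under subellipticity, local regularity at a non-characteristic boundary is due to Kohn and Nirenberg [12] and Derridj [8]. Lerario, Rizzi and Tiberio [16] recently disproved the sub-Riemannian Sard conjecture. Their fields satisfy Hörmander's condition, so the Malliavin matrix remains almost surely invertible. In Theorem 1 the critical paths carry most of Wiener measure. To our knowledge, all three theorems are new.

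The closest earlier construction is that of Christ and Fu [7], from whom we take the idea of small holes carrying Aharonov–Bohm flux. Their example is not smooth, and they prove that it cannot be made smooth in their planar setting. We obtain smooth examples by replacing planar Brownian motion with a projection of the Heisenberg diffusion, whose trace is much thinner. Estimating a function along compositions of flows is Hörmander's device [11]. Solutions built from complex zeros, as in Theorem 3, are familiar from counterexamples to analytic hypoellipticity [5].

We use two known results.

**(H)** [11], [19]. If smooth real fields $Y_i$ and their brackets up to a fixed order span, there is $\epsilon>0$ such that $\sum Y_i^2F\in H^s_{\rm loc}$ implies $F\in H^{s+\epsilon}_{\rm loc}$. If first brackets suffice, then $\|\Lambda^{1/2}f\|\le C(\sum\|Y_if\|+\|f\|)$ for test functions supported in a fixed compact set.

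**(M)** [18], [6]. Suppose that, for every compact set and every $\delta>0$, test functions supported in that set satisfy
$$\|(\log\Lambda)u\|^2\le\delta\sum\|X_iu\|^2+C_\delta\|u\|^2 .$$
Then $\sum X_i^2$ is hypoelliptic.

### Proof of Theorem 1

Write $q=(t,x,v)$ and $Z=\partial_t+v\partial_x$. The Fourier transform in $y$ leads to the forms
$$Q_\lambda(f)=\|\partial_vf\|^2+\|(Z+\mathrm i\lambda b)f\|^2,\qquad f\in C_c^\infty(\mathbf R^3).$$

The function $b$ will be a sum of pieces of the following kind. Fix $\phi\ge0$ in $C_c^\infty(-1,1)$ with integral $1$, and put $\phi_\sigma=\sigma^{-1}\phi(\cdot/\sigma)$. Let $h\le1/16$ be a power of $2$, and let $1\le p\le p'$ be integers. Set $\sigma=h^{10}$ and $m=p'-p+1$. For $n\in\mathbf Z$, let $r(n)\in[p,p']$ be the integer congruent to $n$ modulo $m$.

Let $\chi$ be the convolution of $(-1)^{\lfloor x/h^2\rfloor}$ with $\phi_\sigma$. Then $\chi(x+h^2)=-\chi(x)$, and $\chi=\pm1$ at distance at least $\sigma$ from $h^2\mathbf Z$. The *grating* with parameters $(h,p,p')$ is
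$$b_*(t,x)=2\pi\chi(x)\sum_{n\in\mathbf Z}2^{-r(n)}\phi_\sigma(t-nh).$$
Its *holes* are the closed squares of side $2\sigma$ centered on $h\mathbf Z\times h^2\mathbf Z$. Off the holes, $\partial_xb_*=0$. Every derivative of order $N$ satisfies
$$|\partial^Nb_*|\le C_N2^{-p}\sigma^{-N-1},\tag{1}$$
where $C_N$ depends only on $N$.

The first lemma gives a lower bound for $Q_\lambda$ that survives the addition of coarser and finer gratings.

**Lemma 1.** *Let $b=g+b_*+e$, where $g,e$ are smooth real functions of $(t,x)$ and $e$ has period $h^2$ in $x$. Let $N\ge1$, and suppose that*

*(i) $\operatorname{dist}(2^{N+1-r}\lambda,\mathbf Z)\ge1/4$ for some integer $r\in[p,p']$;*

*(ii) $|\lambda|h^{2N}\sup|\partial_x^Ng|\le1$.*

*Then, with an absolute constant $c>0$,*
$$Q_\lambda(f)\ge c\,16^{-N}m^{-3}h^{-2}\|f\|^2\qquad\text{for }f\in C_c^\infty(\{|v|<1/h\}).$$

*Proof.* A *word* is a finite succession of motions along $\partial_v$ or $Z$ for prescribed real times. Its length $l$ is the sum of the absolute values of these times. Started at $q$, it traces a path $\Gamma_q$ ending at a point $\Psi(q)$. The operator
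$$Uf(q)=\exp\Big(\mathrm i\lambda\int_{\Gamma_q}b\,dt\Big)f(\Psi(q))$$
is a product of unitary operators $e^{s\partial_v}$ and $e^{s(Z+\mathrm i\lambda b)}$. Hence $\|Uf-f\|\le l\,Q_\lambda(f)^{1/2}$.

When $\Psi$ is the identity, call $Y(q)=\int_{\Gamma_q}b\,dt$ a *holonomy* of length $l$. It satisfies
$$\|(e^{\mathrm i\lambda Y}-1)f\|\le l\,Q_\lambda(f)^{1/2}.\tag{2}$$
Sums and differences of holonomies are holonomies, and their lengths add. If $\Psi$ comes from a word of length $l'$, then $Y\circ\Psi$ is a holonomy of length $l+2l'$: follow the word, run the loop, and retrace the word. The translation $x\mapsto x+d$ comes from a commutator word of length $4\sqrt d$.

Put $\tau=h/4$. Move along $Z$ for three periods of time $\tau$, with $v$ replaced successively by $v+4h$, $v$ and $v-4h$. Then restore $v$ and move along $Z$ for time $-3\tau$. This gives a holonomy of length at most $18h$,
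$$Y[b](q)=\int_0^{3\tau}\big[b(t+s,x+vs+\theta(s))-b(t+s,x+vs)\big]ds,$$
where $\theta$ is a trapezoidal function equal to $h^2$ on $[\tau,2\tau]$.

Let $\delta_h$ be the difference operator with step $h^2$ in $x$. Then $Y^*=\delta_h^NY[b]$ is a holonomy of length at most $C4^Nh$. Since $\delta_he=0$ and $\delta_hb_*=-2b_*$,
$$Y^*=(-2)^NY[b_*]+Y[\delta_h^Ng].$$
By (ii), $|\lambda Y[\delta_h^Ng]|\le6\tau<1/10$.

Call $q$ *good* if $|v|<1/h$ and, for some $n$ with $r(n)=r$,
$$nh-t\in[\tfrac54\tau,\tfrac74\tau],\qquad \operatorname{dist}\big(x+v(nh-t),h^2\mathbf Z\big)\ge h^2/4 .$$
At a good point only the $n$th term of the grating contributes to $Y[b_*]$. On the support of that term, $\theta=h^2$ and $\chi(x+vs)$ is constantly $1$ or constantly $-1$. Thus $Y[b_*]=\pm4\pi2^{-r}$. By (i), $\lambda Y^*$ is at distance at least $\pi/2-1/10$ from $2\pi\mathbf Z$, and so $|e^{\mathrm i\lambda Y^*}-1|\ge1$.

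Consider the $16m$ maps $\Psi$ that move along $Z$ for time $k\tau/2$, where $0\le k<8m$, and then translate $x$ by $0$ or $h^2/2$. Every point with $|v|<1/h$ is sent to a good point by one of them. Each $Y^*\circ\Psi$ is a holonomy of length at most $C4^Nmh$. Squaring (2) and summing over these holonomies proves the lemma. ∎

We record what happens when (i) fails. Put $\eta=2^{N+1-p'}\lambda$. Then $\eta,2\eta,\dots,2^{m-1}\eta$ are all within $1/4$ of $\mathbf Z$, so the distance doubles at each step. Therefore
$$\operatorname{dist}(\eta,\mathbf Z)<2^{-m},\quad\text{and the nearest integer is nonzero if }|\lambda|\ge2^p.\tag{3}$$
In particular, (i) holds whenever $2^p\le|\lambda|\le2^{p'-N-3}$.

The second lemma shows that the diffusion seldom meets the holes. Its $q$-component does not depend on $b$:
$$v_s=v_0+\sqrt2W_1(s),\qquad t_s=t_0+\sqrt2W_2(s),\qquad x_s=x_0+\int_0^sv_r\,dt_r .$$

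**Lemma 2.** *The probability that $(t_s,x_s)$ meets a hole of $b_*$ for some $s\le1$, integrated over $(t_0,x_0)\in[0,1]^2$, is at most $C(1+|v_0|)h^2$.*

*Proof.* Let $\Gamma$ be the trace of $(t_s-t_0,x_s-x_0)$ for $s\le1$, and put $\Gamma^\sigma=\Gamma+[-\sigma,\sigma]^2$. Divide $[0,1]$ into intervals of length $\sigma$. On the interval starting at $s_0$, let
$$R_1=\sup|t_s-t_{s_0}|,\qquad R_2=\sup|x_s-x_{s_0}-v_{s_0}(t_s-t_{s_0})|.$$
Doob's inequality gives $ER_1^2\le C\sigma$ and $ER_2^2\le C\sigma^2$. The corresponding part of $\Gamma^\sigma$ lies in a parallelogram of area $4(R_1+\sigma)(R_2+\sigma+|v_{s_0}|\sigma)$. Summing over the intervals gives
$$E|\Gamma^\sigma|\le C(1+|v_0|)\sigma^{1/2}.$$
A hole is met only if $(t_0,x_0)\in(h\mathbf Z\times h^2\mathbf Z)-\Gamma^\sigma$. This set has area at most $h^{-3}|\Gamma^\sigma|$ in the unit square, and $h^{-3}\sigma^{1/2}=h^2$. ∎

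*Choice of $b$.* Enlarging $w$, assume that $w(r)\ge\log^2(e+r)$. Put $h_j=2^{-10^j}$, so that $\sigma_j=h_{j+1}$. Choose nondecreasing positive integers $\nu_j\to\infty$ so slowly that, with $N_j=10\nu_{j+1}+3$,
$$\nu_{j+1}\le j,\qquad C_{N_j}\le h_j^{-1},\qquad w\big(h_j^{-60\nu_{j+1}}\big)^2\le h_j^{-1}\tag{4}$$
for all large $j$. This is possible because each inequality holds eventually when $\nu$ is constant.

Put $p_j=\nu_j10^j$. For now let $p_j'$ be any integer in $[p_j,2p_{j+1}]$. Let $b_j$ be the grating with parameters $(h_j,p_j,p_j')$, and set
$$b=\sum_{j\ge j_0}b_j,$$
where $j_0$ is large. By (1), $|\partial^Nb_j|\le C_Nh_j^{\nu_j-10N-10}$. Hence the series converges uniformly with all its derivatives.

Apply Lemma 1 with $b_*=b_j$, $g=\sum_{i<j}b_i$, $e=\sum_{i>j}b_i$ and $N=N_j$. By (1) and (4), $|\partial_x^Ng|\le h_j^{-N-2}$, so (ii) holds for $|\lambda|\le2^{p_{j+1}}/h_j$. Also $16^Nm^3\le C^j$. For large $j$ and $f$ supported in a fixed compact set, we obtain
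$$Q_\lambda(f)\ge h_j^{-1}\|f\|^2\quad\text{if }|\lambda|\le2^{p_{j+1}}/h_j\text{ and (i) holds for }b_j.\tag{5}$$

*Proof of (a).* Take $p_j'=2p_{j+1}$. By (3), condition (i) holds for $2^{p_j}\le|\lambda|\le2^{p_{j+1}}$. Write $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$. Then (4) and (5) give
$$Q_\lambda(f)\ge w(\langle\lambda\rangle^5)^2\|f\|^2$$
for all large $|\lambda|$. Since $[\partial_v,Z]=\partial_x$, (H) gives
$$\langle\lambda\rangle^{-2}\|\Lambda_q^{1/2}f\|^2\le C\big(Q_\lambda(f)+\|f\|^2\big).$$
Let $\varrho$ be the variable dual to $q$. Treating the cases $\langle\varrho\rangle\le\langle\lambda\rangle^4$ and $\langle\varrho\rangle>\langle\lambda\rangle^4$ separately, we find
$$w(\langle(\varrho,\lambda)\rangle)\le w(\langle\lambda\rangle^5)+C\langle\varrho\rangle^{1/2}/\langle\lambda\rangle .$$
Plancherel's theorem now gives (a).

*Proof of (b).* By (a) and (M), $L$ is hypoelliptic. So is $L+\partial_\rho^2$ on $\mathbf R^5$, which inherits the hypothesis of (M).

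The stochastic flow preserves Lebesgue measure. By time reversal, it has the same law at a fixed time as its inverse. The transition semigroup on $L^2$ is therefore $e^{-sH}$, where $H\ge0$ is a self-adjoint extension of $-L$.

For $f\in L^2$, the function $\cosh(\rho\sqrt H)e^{-sH}f$ is annihilated by $L+\partial_\rho^2$. Hence $e^{-sH}f$ is smooth. By the closed graph theorem and duality, $e^{-sH}$ maps $L^2$ to $C^\infty$ and $\mathcal E'$ to $L^2$ continuously. Thus $e^{-2sH}$ has a smooth kernel. This kernel is the transition density from every starting point, because the diffusion depends continuously on that point.

*Proof of (c).* We have $[X_1,X_2]=\partial_x$, $[X_1,\partial_x]=0$ and $[\partial_x,X_2]=b_x\partial_y$. The remaining brackets are obtained by applying $\partial_v$ and $Z$ repeatedly to the coefficient $b_x$. Hence $b_x=Zb_x=0$ on $K$. If $(t,x)$ lies in no hole, then $b_x$ vanishes there to infinite order, so every point above $(t,x)$ belongs to $K$.

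The form $\omega=dy-b\,dt$ annihilates $X_1$ and $X_2$. Its Lie derivatives are
$$\mathcal L_{X_1}\omega=0,\qquad\mathcal L_{X_2}\omega=b_x(dx-v\,dt).$$
Thus $\mathcal L_{X_i}\omega$ and $\mathcal L_{X_i}^2\omega$ vanish on $K$. Itô's formula for the pull-back of a form by the flow [14] reads
$$d\big(\omega(\xi_s)J_s\big)=\sqrt2\sum_i(\mathcal L_{X_i}\omega)(\xi_s)J_s\,dW_i+\sum_i(\mathcal L^2_{X_i}\omega)(\xi_s)J_s\,ds .$$
So $\omega(\xi_s)J_s$ is constant for $s\le T$. For $r\le s\le T$ it follows that
$$\omega(\xi_s)J_sJ_r^{-1}X_i(\xi_r)=\omega(X_i)(\xi_r)=0 .$$
Therefore $M_s$ is singular.

If $j_0$ is large, Lemma 2 provides a point $(t_0,x_0,0)$ from which the diffusion avoids all holes up to time $1$ with probability at least $1-\varepsilon$. Translate $b$ so that this point is the origin.

By Lemma 2 and the Borel–Cantelli lemma, from almost every starting point the path almost surely meets the holes of only finitely many gratings before time $1$. The holes of finitely many gratings form a closed set. Hence $T>0$ almost surely, provided the starting point also lies above no hole. The holes have total area at most $4\sum_{j\ge j_0}h_j^{17}\le\varepsilon$ in each unit square. This completes the proof. ∎

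### Proof of Theorem 2

At certain frequencies a grating can be almost removed by a change of phase.

**Lemma 3.** *Let $b_*$ be a grating and let $\lambda\in2^{p'}\mathbf Z$. There is a smooth function $\Theta$ on $(-1,1)^3$ such that $|\Theta|\le1$, $|\Theta|=1$ outside a set of measure at most $Ch$, and*
$$\|\partial_v\Theta\|^2+\|(Z+\mathrm i\lambda b_*)\Theta\|^2\le Ch .$$

*Proof.* On the strip $|t-nh|\le\sigma$, put
$$\Theta_0=\exp\Big(-2\pi\mathrm i\,\lambda2^{-r(n)}\chi(x)\int_{-\infty}^{t-nh}\phi_\sigma\Big),$$
and put $\Theta_0=1$ outside these strips. Each $\lambda2^{-r(n)}$ is an integer. Therefore, off the holes, $\Theta_0$ is smooth and is annihilated by $\partial_v$ and $Z+\mathrm i\lambda b_*$.

Choose $\psi\in C_c^\infty(-1,1)$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac12,\frac12]$. Set
$$F=\sum_{n,n'}\psi\Big(\frac{t-nh}{h^4}\Big)\,\psi\Big(\frac{x-n'h^2-v(t-nh)}{h^8}\Big).$$
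The terms have disjoint supports, and $F=1$ near the holes. We have $|\partial_vF|+|ZF|\le Ch^{-4}$, while the support of $F$ has measure at most $Ch^9$ in the cube. Take $\Theta=(1-F)\Theta_0$. ∎

Construct $b$ as before, with $w(r)=\log^2(e+r)$ and $\nu_{j_0}\ge20$, but now take
$$p_j'=p_{j+1}-12\cdot10^{j+1}.$$
The form associated with $L_\alpha$ at frequency $\lambda$ is the sum of $Q_\lambda$ in $q$ and $Q_{\alpha\lambda}$ in $q'$. Denote it by $\widetilde Q_\lambda$.

*Proof of (a).* The four fields, together with $\partial_x,\partial_{x'},\partial_y$, form a frame of determinant $\pm1$. In this frame the matrix $\sum YY^{\mathsf T}$ is diagonal. Only its last entry depends on $\alpha$, and that entry has the form $F+\alpha^2F'$ with $F,F'\ge0$ independent of $\alpha$. This proves the first assertion.

The determinant of $M_s$ is the Gram determinant of the Malliavin derivatives of $q_s$, $q_s'$ and $y_s=y_0+y^1_s+\alpha y^2_s$. The pairs $(q,y^1)$ and $(q',y^2)$ are driven by independent Brownian motions, so their derivatives lie in orthogonal subspaces. Hence this determinant also has the form $F+\alpha^2F'$.

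*The irrational case.* Suppose that $\operatorname{dist}(\alpha n,\mathbf Z)\ge c|n|^{-A}$ for all integers $n\neq0$. Let $2^{p_j}\le|\lambda|\le2^{p_{j+1}}$. If condition (i) for $b_j$ failed for both $\lambda$ and $\alpha\lambda$, then (3) would give an integer $n$ with
$$0<|n|\le h_j^{-121},\qquad\operatorname{dist}(\alpha n,\mathbf Z)\le(1+\alpha)2^{-m}\le(1+\alpha)h_j^{9\nu_j-120}.$$
This is impossible for large $j$, since $\nu_j\to\infty$. Hence (5) gives $\widetilde Q_\lambda\ge h_j^{-1}$ on functions supported in a fixed compact set. The argument for Theorem 1(a) applies unchanged, and (M) shows that $L_\alpha$ is hypoelliptic.

*The rational case.* Let $n$ be the denominator of $\alpha$, and put $\lambda_j=n2^{p_j'}$. For $i\le j$, Lemma 3 applies to $b_i$ at the frequencies $\lambda_j$ and $\alpha\lambda_j$. Call the resulting functions $\Theta_i$ and $\Theta_i'$. Fix a nonzero $\varphi\in C_c^\infty((-1,1)^6)$ with $|\varphi|\le1$, and put
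$$f_j=\varphi\prod_{j_0\le i\le j}\Theta_i(q)\Theta_i'(q').$$
By (1), $\lambda_j\sum_{i>j}\sup|b_i|\to0$. Also $\sum h_i^{1/2}<\infty$. The product rule therefore gives, when $j_0$ is large,
$$|f_j|\le1,\qquad\|f_j\|\ge c,\qquad\widetilde Q_{\lambda_j}(f_j)\le C.$$

Cut the cube into open slabs of width $\delta$ in $v$. On each slab $U$, let $g_j$ be the $\widetilde Q_{\lambda_j}$-orthogonal projection of $f_j$ onto the form closure of $C_c^\infty(U)$. Poincaré's inequality in $v$, summed over the slabs, gives $\|g_j\|\le C\delta$.

The functions $e^{\mathrm i\lambda_jy}(f_j-g_j)$ are null solutions of $L_\alpha$ and are bounded in $L^2(U\times(0,1))$. If $L_\alpha$ were hypoelliptic, the closed graph theorem would bound their $y$-derivatives on compact sets. Then $f_j-g_j\to0$ locally uniformly in each slab. Since $|f_j|\le1$, we would get $\limsup\|f_j\|\le C\delta$. This is false for small $\delta$. ∎

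### Proof of Theorem 3

The operator constructed below does not satisfy the hypothesis of (M), so we need another criterion.

Let $X_i=Z_i+\beta_i\partial_y$, where $Z_i$ and $\beta_i$ are real and smooth on $\overline\Omega$. Assume that the $Z_i$ are divergence free and satisfy Hörmander's condition on $\overline\Omega$, and that $X_1$ is a coordinate derivative on $\Omega$. Put
$$X_i^\lambda=Z_i+\mathrm i\lambda\beta_i,\qquad\mathcal Q_\lambda(f)=\sum\|X_i^\lambda f\|^2,\qquad H_\lambda=-\sum(X_i^\lambda)^2 .$$
Poincaré's inequality gives $\mathcal Q_\lambda(f)\ge c\|f\|^2$ on $C_c^\infty(\Omega)$. Solutions of $H_\lambda f=0$ are smooth, by (H) applied to $L+\partial_y^2$ and $e^{\mathrm i\lambda y}f$. We call a quantity *negligible* if it is $O(|\lambda|^{-n})$ for every $n$.

**Lemma 4.** *Suppose that the following hold for real $\lambda$ with $|\lambda|$ large.*

*(i) $\log^3|\lambda|\sum\|\beta_if\|^2\le C\mathcal Q_\lambda(f)$ for all $f\in C_c^\infty(\Omega)$.*

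*(ii) For open sets $U'\Subset U\subset\Omega$, the norm $\|f\|_{U'}$ is negligible, uniformly over solutions of $H_\lambda f=0$ in $U$ with $\|f\|_U\le1$.*

*Then $L=\sum X_i^2$ is hypoelliptic in $\Omega\times\mathbf R$.*

*Proof.* We begin with an observation. Let $\mathcal P$ be a sum of squares that commutes with $\partial_y$, and suppose that $\mathcal P+\partial_y^2$ satisfies Hörmander's condition with bounded order. If $\mathcal PF$ is smooth and all $\partial_y^nF$ lie in one space $H^s_{\rm loc}$, then $F$ is smooth. Indeed, (H) places all $\partial_y^nF$ in $H^{s+\epsilon}_{\rm loc}$, and we can iterate.

Let $G_\lambda$ be the inverse of the Dirichlet realization of $H_\lambda$. The associated forms have a common domain and depend polynomially on $\lambda$. At the complex value $\lambda+\mathrm i\mu$, the real part of the form is
$$\mathcal Q_\lambda(f)-\mu^2\sum\|\beta_if\|^2 .$$
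By (i) and the Lax–Milgram theorem, $G_\lambda$ extends holomorphically, with bounded $L^2$ operator norm, to the region $|\mu|\le c\log^{3/2}(2+|\lambda|)$.

Consider the operator-valued distribution
$$\mathcal G(y)=\frac1{2\pi}\int e^{\mathrm i\lambda y}G_\lambda\,d\lambda .$$
For $y>0$ move the contour to the upper edge of that region, and for $y<0$ to the lower edge. The exponential then decays faster than every power of $|\lambda|$. Hence $\mathcal G$ is a smooth operator-valued function of $y\neq0$.

Write its Schwartz kernel as $\mathcal G(\mathbf p,\mathbf p',y)$, with $\mathbf p,\mathbf p'\in\Omega$. Kernels of bounded operators on $L^2(\Omega)$ lie in a fixed local Sobolev space, with norms controlled by the operator norm. So all $y$-derivatives of the kernel lie in one such space where $y\neq0$. The same holds where $\mathbf p\neq\mathbf p'$, because (ii) makes $\|\psi G_\lambda\psi'\|$ negligible for cutoffs $\psi,\psi'$ with disjoint supports.

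On both sets the kernel is annihilated by
$$\sum\big(Z_i+\beta_i(\mathbf p)\partial_y\big)^2+\sum\big(Z_i'-\beta_i(\mathbf p')\partial_y\big)^2,$$
where $Z_i'$ acts on $\mathbf p'$. By the observation, the kernel is smooth there.

Thus the operator $G$ with kernel $\mathcal G(\mathbf p,\mathbf p',y-y')$ has a kernel that is smooth off the diagonal. It is real, symmetric and bounded on $L^2$, it commutes with $\partial_y$, and $LGf=GLf=-f$ for test functions $f$. By the observation, $G$ maps $C_c^\infty$ to $C^\infty$, continuously by the closed graph theorem. It therefore extends by transposition to a pseudolocal map $\mathcal E'\to\mathcal D'$ with $GL=-I$. Applying this identity to a cutoff of a distribution proves hypoellipticity. ∎

We also need two local estimates. For real $\psi\in C_c^\infty$, integration by parts gives
$$\mathcal Q_\lambda(\psi f)=\operatorname{Re}(H_\lambda f,\psi^2f)+\sum\|(Z_i\psi)f\|^2 .$$
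Let $f$ be smooth in an open set $O$. For $0<d\le1$, let $O_d$ be the set of points at distance greater than $d$ from the complement of $O$. The identity gives
$$\sum\|X_i^\lambda f\|_{O_d}\le C\big(d^{-1}\|f\|_O+\|H_\lambda f\|_O\big).\tag{6}$$
Suppose in addition that $\mathcal Q_\lambda(\psi f)\ge\mathcal E\|\psi f\|^2$ for all $\psi\in C_c^\infty(O)$, where $\mathcal E\ge1$. With $\delta=C\mathcal E^{-1/2}$, the identity gives
$$\|f\|_{O_{s+\delta}}\le\tfrac12\|f\|_{O_s}+\|H_\lambda f\|_O .$$
Iterating, we obtain the Agmon-type estimate
$$\|f\|_{O_d}\le C\big(e^{-cd\sqrt{\mathcal E}}\|f\|_O+\|H_\lambda f\|_O\big).\tag{7}$$

*Construction of $L$.* Use coordinates $(q,z)$ on $\Omega$, with $z=(z_1,z_2)$. For $j\ge j_0$, where $j_0$ is large, put
$$k_j=2^{6\cdot3^j},\qquad\lambda_j=2^{k_j},$$
so that $k_{j+1}=k_j^3$. Let $b_j$ now be the grating with
$$h=2^{-k_j^{1/3}},\qquad p=k_j^{1/2},\qquad p'=k_j .$$

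Let $B_j(\rho)$ be the open ball in $q$-space with center $(0,0,10/k_j)$ and radius $\rho/k_j$. The balls $B_j(9)$ are disjoint. Let $\zeta_{j,\rho}$ be a rescaling of a fixed cutoff with values in $[0,1]$, equal to $1$ on $B_j(\rho)$ and supported in $B_j(\rho+1)$. Define
$$a=e^{-|v|^{-1/2}}\Big(1-\sum_j\zeta_{j,1}\Big),\qquad b=\sum_j\zeta_{j,8}\,b_j,$$
$$A_\lambda=-\partial_v^2-(Z+\mathrm i\lambda b)^2+\lambda^2a^2 .$$

By (H), the Dirichlet spectrum of $A_{\lambda_j}$ on $B_j(7)$ is discrete. Let $E_j$ be its lowest eigenvalue. Then
$$ck_j^2\le E_j\le Ck_j^2 .$$
The lower bound is Poincaré's inequality in $v$. For the upper bound, multiply the function $\Theta$ of Lemma 3 by a rescaled bump in $B_j(1)$, where $a=0$. The errors in Lemma 3 are smaller than every power of $1/k_j$.

Put $\gamma=\sum_j\zeta_{j,8}E_j/\lambda_j$, and define
$$L=\partial_v^2+(Z+b\,\partial_y)^2+(a\,\partial_y)^2+\partial_{z_1}^2+(\partial_{z_2}+\gamma z_1\partial_y)^2 .$$
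On $B_j(9)$, every derivative of $a$, $b$ and $\gamma$ is $O(k_j^{-n})$ for every $n$. Hence these functions are smooth and flat on $v=0$. At every point with $v\neq0$, either $a$ or $\gamma$ is nonzero. Therefore $K=\{v=0\}$.

We have
$$H_\lambda=A_\lambda+S_{\lambda\gamma(q)},\qquad S_\kappa=-\partial_{z_1}^2-(\partial_{z_2}+\mathrm i\kappa z_1)^2 .$$
The Landau operator $S_\kappa$ satisfies $S_\kappa\ge|\kappa|$.

*Lower bounds.* Given $\lambda$ with $|\lambda|$ large, put $\ell=\log_2|\lambda|$, and define $j$ by $k_j^{2/3}\le\ell<k_j^2$. Write $\zeta=\zeta_{j,4}$. On the shell $B_j(7)\setminus B_j(2)$ we have $a\ge e^{-\sqrt{k_j}}$, and so
$$\lambda^2a^2\ge|\lambda| .\tag{8}$$
We claim that
$$\mathcal Q_\lambda(f)\ge c\,\ell^3\|f\|^2\tag{9}$$
for $f\in C_c^\infty(\Omega)$ in each of two cases:

* $f$ vanishes for $q\in B_j(2)$;
* $f$ is supported in $\{q\in B_j(7)\}$ and $\ell\le k_j-4$.

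The second case follows from Lemma 1 and (3), with $N=1$ and $g=e=0$.

For the first case, use
$$\mathcal Q_\lambda(f)\ge\|\partial_vf\|^2+\int V|f|^2,\qquad V=\lambda^2a^2+|\lambda|\gamma .$$
Put $\delta=20\ell^{-3/2}$. The balls $B_i(9)$ with $i>j$ lie in $\{|v|<\delta\}$. On $B_i(2)$ with $i<j$, we have $|\lambda|\gamma\ge2^{\ell-k_{j-1}}\ge2^{\ell-\sqrt\ell}$. At points with $|v|\ge\delta$ that lie in no ball $B_i(2)$, we have $a\ge e^{-\ell^{3/4}}$. Thus $V\ge\ell^3$ wherever $|v|\ge\delta$ and $f\neq0$. The inequality
$$\int_{|v|\le\delta}|f|^2\le2\int_{\delta\le v\le3\delta}|f|^2+8\delta^2\|\partial_vf\|^2$$
completes the proof of (9).

*Proof of (a).* We verify the hypotheses of Lemma 4.

By (8), $|\nabla\zeta|^2\le C\lambda^2a^2$. Hence $\mathcal Q_\lambda((1-\zeta)f)\le C\mathcal Q_\lambda(f)$, and (9) gives
$$\ell^3\|(1-\zeta)f\|^2\le C\mathcal Q_\lambda(f).$$
On the support of $\zeta$ we have $\ell^3\sum\beta_i^2\le1$, because $\ell<k_j^2$. These two facts prove (i).

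For (ii), a covering argument reduces us to $U=U(6r)$ and $U'=U(r)$, where
$$U(\rho)=\{|q-q_0|<\rho,\ |z-z_0|<\rho\}$$
and either $q_0=0$ or $|q_0|>7r$. Let $H_\lambda f=0$ in $U$, with $\|f\|_U\le1$.

If $|q_0|>7r$, then $U$ misses $B_j(9)$ for large $j$. Estimates (7) and (9) give $\|f\|_{U'}\le Ce^{-cr\ell^{3/2}}$, which is negligible.

Now let $q_0=0$, so that $B_j(9)\subset\{|q|<r\}$ for large $j$. Apply (7) on the shell, with $\mathcal E=|\lambda|$ and $d=1/k_j$, and then apply (6). We find that $f$ and the $X_i^\lambda f$ are negligible on the support of $\nabla\zeta$ in $U(5r)$. Therefore $H_\lambda(\zeta f)$ and $H_\lambda((1-\zeta)f)$ are negligible in $U(5r)$.

By (7) and (9), $(1-\zeta)f$ is negligible in $U'$. So is $\zeta f$ if $\ell\le k_j-4$.

It remains to treat $\zeta f$ when $\ell>k_j-4$. On $B_j(7)$ the number $\kappa=\lambda\gamma$ is constant, and
$$|\kappa|=E_j2^{\ell-k_j}\ge c\,\ell^2 .$$
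Choose a cutoff $\psi(z)$ equal to $1$ for $|z-z_0|\le2r$ and supported in $|z-z_0|<3r$. Then
$$H_\lambda(\psi\zeta f)=F_1+F_2,\qquad F_1=\psi H_\lambda(\zeta f),\qquad F_2=[S_\kappa,\psi]\zeta f .$$
Here $F_1$ is negligible. By (6), $F_2$ is bounded in $L^2$, and it vanishes for $|z-z_0|<2r$.

Take the Dirichlet realization of $A_\lambda$ on $B_j(7)$, and let $S_\kappa$ act on all of $\mathbf R^2$. Then
$$\psi\zeta f=\int_0^\infty\big(e^{-sA_\lambda}\otimes e^{-sS_\kappa}\big)(F_1+F_2)\,ds .$$
The contribution of $F_1$ is negligible. By Mehler's formula [1], the kernel of $e^{-sS_\kappa}$ has modulus
$$\frac{|\kappa|}{4\pi\sinh(|\kappa|s)}\exp\Big(-\frac{|\kappa|}4\coth(|\kappa|s)\,|z-z'|^2\Big).$$
We have $|\kappa|\coth(|\kappa|s)\ge\frac12(|\kappa|+1/s)$. Hence the part of this kernel with $|z-z'|\ge r$ has operator norm at most
$$2e^{-|\kappa|r^2/8}\,\frac{|\kappa|s}{\sinh(|\kappa|s)} .$$
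The contribution of $F_2$ on $U'$ is therefore $O(e^{-cr^2\ell^2})$, which is negligible. This proves (ii), and Lemma 4 gives (a).

*Proof of (b).* The entire function
$$\Xi(s)=e^{s^2/2}\int_s^\infty e^{-r^2}dr=e^{-s^2/2}\int_0^\infty e^{-2sr-r^2}dr$$
satisfies $\Xi''=(s^2+1)\Xi$. It has a complex zero $s_0$. Otherwise, by Hadamard's theorem, $\int_s^\infty e^{-r^2}dr$ would be the exponential of a polynomial. That is incompatible with its limits $\sqrt\pi$ and $0$ at the two ends of the real axis. The second formula shows that $\Xi$ and $\Xi'$ decay rapidly on the half-line $s_0+[0,\infty)$.

Put
$$F_j(z)=e^{\mathrm i\sqrt{E_j}\,s_0z_2}\;\Xi\big(s_0+\sqrt{E_j}\,z_1\big).$$
Then $S_{E_j}F_j=-E_jF_j$, and $F_j=0$ on $z_1=0$. Since $\sqrt{E_j}\le C\log\lambda_j$, the function $F_j$ and its first derivatives are at most $\lambda_j^C$ on $\Omega_+=\Omega\cap\{z_1>0\}$. The $L^2$ norm of $F_j$ on the half-disc $\{z_1>0,\ |z|<E_j^{-1/2}\}$ is at least $c/k_j$.

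Let $\varphi_j$ be a normalized eigenfunction of $A_{\lambda_j}$ on $B_j(7)$ with eigenvalue $E_j$. By (8), $\|\zeta\varphi_j\|\to1$. On the shell, $\lambda_j^2a^2-E_j\ge\lambda_j/2$. The arguments for (6) and (7), applied to $A_{\lambda_j}-E_j$, therefore show that $(A_{\lambda_j}-E_j)(\zeta\varphi_j)$ is negligible. Since $\lambda_j\gamma=E_j$ on $B_j(7)$,
$$H_{\lambda_j}(\zeta\varphi_jF_j)=\big[(A_{\lambda_j}-E_j)(\zeta\varphi_j)\big]F_j ,$$
and this is negligible in $L^2(\Omega_+)$.

Remove this error with the Dirichlet inverse of $H_{\lambda_j}$ on $\Omega_+$. The correction is negligible in the form norm. It has zero trace on $z_1=0$, because that norm controls $\partial_{z_1}$. We obtain functions $u_j$ with
$$H_{\lambda_j}u_j=0\ \text{ in }\Omega_+,\qquad u_j|_{z_1=0}=0,\qquad\|u_j\|+\sum_i\|X_i^{\lambda_j}u_j\|\le\lambda_j^{C_0},$$
for a fixed $C_0$. Moreover, for each neighborhood $U$ of the origin and all large $j$,
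$$\|u_j\|_{U\cap\Omega_+}\ge c/k_j .\tag{10}$$

Set
$$u=\sum_j\lambda_j^{-C_0-1}e^{\mathrm i\lambda_jy}u_j .$$
This function has the required integrability and boundary value, and $Lu=0$ in $D$.

Suppose that $u$ were smooth up to the boundary near the origin. Take a test function $\psi(y)$ with integral $1$ and small support near $0$. For small $U$, the function
$$\int u\,\psi(y)e^{-\mathrm i\lambda_jy}dy$$
would be $O(\lambda_j^{-n})$ in $L^2(U\cap\Omega_+)$ for every $n$. The terms of index $i\neq j$ contribute $O(\lambda_j^{-n})$ in total, because $|\lambda_i-\lambda_j|\ge\lambda_j/2$. The remaining term is $\lambda_j^{-C_0-1}u_j$, which contradicts (10). ∎

**Remark.** We do not give a necessary and sufficient condition for hypoellipticity. Theorem 2 shows that any such condition must use more than the sizes of the $\lambda^{(k)}$ and of the Malliavin determinant. We have not decided the case of Liouville $\alpha$. Theorem 3 concerns local boundary regularity. It does not conflict with [3], where the data are smooth on the whole boundary and the degeneracy is subcritical.
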